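# Exact Geometric Scaling Relations between RHIC and LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a necessary and sufficient condition for geometric scaling of the dipole amplitude that involves measured hadron spectra only. For a power-like saturation scale, scaling of the quark dipole is equivalent at leading order to a closed evolution equation, in the beam energy, for the forward $\pi^+-\pi^-$ spectrum. The equation contains no dipole model, parton distribution or fragmentation function. Its solution converts a RHIC spectrum into an LHC prediction shared by all scaling amplitudes. We also obtain exact relations for arbitrary hadrons and for jets, with quark–gluon mixing included. The one-loop correction to the cross section cancels in the comparison of two energies, and we derive the next term in $\alpha_s$. The results are analytic, and no fit to data is performed.

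## I. Introduction

At small $x$ the DIS cross section is, to good accuracy, a function of the single variable $Q^2/Q_s^2(x)$ [1]. This geometric scaling (GS) follows directly from the same property of the dipole scattering amplitude [2]. Small-$x$ evolution predicts that GS is only approximate, so one would like to observe its violation. Forward hadron production reaches much smaller $x$ than HERA did, but there the dipole amplitude is folded with two other nonperturbative functions.

Let a hadron have transverse momentum $p$, rapidity $y$ and Feynman variable $x=pe^{y}/\sqrt s$. At leading order (LO), and neglecting masses, its spectrum is [3]

$$
S\equiv(2\pi)^2p^2\frac{dN_h}{dy\,d^2p}
=\sum_i\int_x^1dz\,D_{h/i}(z,\mu)\;x_1f_i(x_1,\mu)\;\phi_i(q,x_2), \tag{1}
$$

where $x_1=x/z$, $q=p/z$ and $x_2=q^2/(x_1s)$. The $f_i$ are the parton distributions of the projectile and the $D_{h/i}$ are fragmentation functions. The dimensionless dipole amplitude $\phi_i$ equals $\phi_F=q^2N_F$ for quarks and $\phi_A=q^2N_A$ for gluons. By GS we mean that it depends only on

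$$
w=q/Q_s(x_2),\qquad Q_s(x_2)=Q_0\,(x_0/x_2)^{\lambda/2},\qquad \lambda>0. \tag{2}
$$

Dumitru, Hayashigaki and Jalilian-Marian (DHJ) described the forward RHIC data with an amplitude that violates GS [3]. Boer, Utermann and Wessels (BUW) then showed that a scaling amplitude fits the data as well, given one $K$-factor per rapidity [4]. They proposed to separate the two models by the slope of the LHC spectra, and pointed out that this slope does not measure the scaling violation itself. They expected no scaling law in the observed variables, because of the convolution in Eq. (1). Even for jets, they found that quark–gluon mixing imitates a violation of about 10%.

Both models were later refitted to LHC data [5]. The cross section is now known at next-to-leading order (NLO) [6], with threshold resummation [7], and recent analyses fit the dipole amplitude to several processes at once [8,9]. These studies need parton distributions and fragmentation functions as input. In Ref. [8] the fragmentation functions and the factorization scale are the dominant systematic uncertainties, and the $K$-factor at RHIC is about twice that at LHC.

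Approximate scaling laws for the spectra also exist. McLerran and Praszałowicz rescale midrapidity spectra using parton–hadron duality [10]. The closest work to ours is that of Mehtar-Tani and Wolschin [11]. They showed that the $p$-integrated net-baryon distribution moves in rapidity by $\ln\sqrt{s'/s}\,/(1+\lambda)$ between two energies, if fragmentation is integrated out and the scale dependence of the valence distribution is neglected. The same shift appears below.

Here we keep the transverse momentum, fragmentation and DGLAP evolution, and obtain exact relations between spectra. We also prove converse statements, so that agreement with the relations implies GS within Eq. (1). To our knowledge no such criterion has been given before. We borrow two ideas from collinear factorization: charge differences involve only nonsinglet functions [12], and evolution equations can be written directly for observables [13].

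Section II contains the relations, their converses and their higher-order corrections. Section III applies them to hadrons and jets at LHC, and Section IV gives our conclusions.

## II. New scaling relations

We first choose variables adapted to Eq. (2). Define

$$
\nu=\frac{\lambda}{2(1+\lambda)},\qquad \tau=\frac{p}{(xs)^{\nu}},\qquad
\Psi_i(\sigma,\tau)=\phi_i\big(\tau\sigma^{\nu},\,\tau^2\sigma^{2\nu-1}\big). \tag{3}
$$

The last equation is only a change of variables, with $\sigma=q^2/x_2$. It gives $w=\tau^{1+\lambda}/(Q_0x_0^{\lambda/2})$. Hence **GS holds if and only if $\Psi_i$ is independent of $\sigma$.**

We regard the spectrum at energy $\sqrt s$ as a function $S_s(x,\tau)$. For a kernel $k$, define

$$
(I_kS)(x,\tau)=\int_x^1du\,k(u)\,S\Big(\frac xu,\tau\Big),\qquad
(J_kS)(x,\tau)=\int_x^1dz\,k(z)\,S\Big(\frac xz,\tau z^{\nu-1}\Big). \tag{4}
$$

The operator $J_k$ integrates along a line of fixed rapidity. All these operators are superpositions of dilations, so they commute. With $\otimes$ denoting the Mellin convolution,

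$$
I_kI_l=I_{k\otimes l},\qquad J_kJ_l=J_{k\otimes l},\qquad I_k[xf]=x\,(k\otimes f). \tag{5}
$$

For any amplitude, scaling or not, Eq. (1) becomes

$$
S_s=\sum_iJ_{D_{h/i}}\big[xf_i(x)\,\Psi_i(xs,\tau)\big]. \tag{6}
$$

The projectile and target are the same at all energies. We work in the region $\Omega$ of the $(x,\tau)$ plane defined by $p\ge p_0$, $y\ge y_0$ and $x<1$ at the lowest energy. Both integrals in Eq. (4) move towards larger $p$ and never towards smaller $y$, so they stay in $\Omega$. Only $x_2\le e^{-2y_0}$ is therefore involved. At fixed $\tau$, the region is an interval $x_\tau\le x<1$.

We use one factorization scale for each beam energy, with

$$
\mu\propto s^{\nu}. \tag{7}
$$

Other choices are discussed in Sec. II C. Let $a=\alpha_s(\mu)/2\pi$, and let primes refer to a second energy $s'>s$. At LO, with a fixed number of flavors, nonsinglet distributions and fragmentation functions evolve with

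$$
P=[\hat P]_+,\qquad \hat P(u)=C_F\frac{1+u^2}{1-u}.
$$

Thus $f'=E\otimes f$ and $D'=E\otimes D$, where

$$
\int_0^1du\,u^{N-1}E(u)=\exp\Big\{tC_F\Big[\frac32+\frac1{N(N+1)}-2\sum_{j=1}^N\frac1j\Big]\Big\},\qquad
t=\frac2{\beta_0}\ln\frac{\alpha_s(\mu)}{\alpha_s(\mu')}, \tag{8}
$$

and $\beta_0=11-2n_f/3$. The function $E$ is a probability density and behaves as $(1-u)^{2C_Ft-1}$ near $u=1$. We take $\Psi_i$ to be smooth. We take $f_i$ and $D_{h/i}$ to be smooth below 1 and to vanish there at least like a positive power.

The converses use Titchmarsh's theorem [14]. If two integrable functions on $(0,L)$ have vanishing convolution on $(0,L)$, then they vanish almost everywhere on $(0,L_1)$ and $(0,L_2)$ respectively, with $L_1+L_2\ge L$. In the variable $\ln(1/x)$, both operators in Eq. (4) are convolutions of this type along their lines of integration. This gives:

**(T)** If $k$ is locally integrable on $(0,1]$ and does not vanish almost everywhere in any neighborhood of 1, then $I_k$ and $J_k$ are injective on every segment of their lines of integration that ends at $x=1$.

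### A. Charge differences

Let $S^-$ be the spectrum of a hadron minus that of its antiparticle. Gluons drop out, and only valence distributions remain [12]. For $\pi^+-\pi^-$ with a proton beam, isospin symmetry reduces Eq. (6) to one term:

$$
S^-_s=J_D\big[F(x)\Psi_F(xs,\tau)\big],\qquad F=xf,\quad f=u_v-d_v,\quad D=D_{\pi^+/u}-D_{\pi^-/u}. \tag{9}
$$

For the converses we assume this one-term form. We also assume that $F$ is positive in $\Omega$ and decreasing near $x=1$, and that $D$ satisfies the condition in (T). No further knowledge of $f$ or $D$ is needed.

Our main relations are

$$
\frac{\partial S^-_s}{\partial\ln s}=2\nu a\,(I_P+J_P)\,S^-_s \tag{10}
$$

and its integrated form

$$
S^-_{s'}=I_EJ_E\,S^-_s . \tag{11}
$$

They are connected to GS as follows.

1. *Equation (10) holds in $\Omega$ at one energy $s$ if and only if, for every $\tau$, $\Psi_F$ is constant on the probed range $x_\tau s\le\sigma\le s$.*
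2. *Equation (11) holds in $\Omega$ for all $s'\in(s,s_1]$ if and only if, for every $\tau$, $\Psi_F$ is constant on $x_\tau s\le\sigma\le s_1$.*
3. *If $\Psi_F$ is monotonic in $\sigma$ on $[s,s_1]$ for each $\tau$, then the single energy $s'=s_1$ suffices in statement 2.*

**Proof of statement 1.** We suppress $\tau$ and the index $F$, and write $\dot\Psi=\sigma\,\partial\Psi/\partial\sigma$. Since $d\ln\mu^2/d\ln s=2\nu$, differentiating Eq. (9) and using Eq. (5) gives

$$
\frac{\partial S^-}{\partial\ln s}=J_D[F\dot\Psi]+2\nu a\big\{J_D[\Psi\,I_PF]+J_PS^-\big\}.
$$

Also $I_PS^-=J_DI_P[F\Psi]$. The left side of Eq. (10) minus its right side is therefore $J_Dr$, with

$$
r(x)=F(x)\dot\Psi(xs)-2\nu a\int_x^1du\,\hat P(u)\,F(x/u)\big[\Psi(xs/u)-\Psi(xs)\big]. \tag{12}
$$

The plus prescription drops out because the bracket vanishes at $u=1$. If $\Psi$ is constant, then $r=0$ and Eq. (10) follows.

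Conversely, Eq. (10) and (T) imply $r=0$ in $\Omega$. Fix $\tau$. Our assumptions on $F$ provide a constant $M$ with $F(x/u)\le MF(x)$ for $x_\tau\le x\le u\le1$. The function $\hat P(u)\ln(1/u)$ is integrable, so by dominated convergence there is a $\delta>0$ such that

$$
2\nu aM\int_0^1du\,\hat P(u)\min\{\delta,\ln(1/u)\}\le\tfrac12 .
$$

Suppose $\Psi$ is constant on $[x_*s,s]$, which is trivially true for $x_*=1$. Let $m$ be the maximum of $|\dot\Psi(xs)|$ on $\max(x_\tau,x_*e^{-\delta})\le x\le x_*$. For such $x$, the bracket in Eq. (12) is at most $m\min\{\delta,\ln(1/u)\}$ in modulus. Then $r=0$ gives $m\le m/2$, so $m=0$. Since $\delta$ does not depend on $x_*$, finitely many steps reach $x_\tau$.

**Proof of statements 2 and 3.** Equations (5) and (9) give

$$
S^-_{s'}-I_EJ_ES^-_s=J_EJ_D\big\{xf'\,\Psi(xs')-I_E[xf\,\Psi(xs)]\big\}. \tag{13}
$$

This vanishes for constant $\Psi$, because $f'=E\otimes f$.

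Conversely, if Eq. (11) holds, (T) shows that the braces vanish. For later use we write this condition more generally as

$$
I_{k_1}\big[xf_1\Psi(xs')\big]=I_{k_2}\big[xf_2\Psi(xs)\big],\qquad k_1\otimes f_1=k_2\otimes f_2 . \tag{14}
$$

Here $k_{1,2}\ge0$, $f_{1,2}>0$, and $k_2$ satisfies the condition in (T). In the present case $k_1=\delta(1-u)$ and $k_2=E$.

Divide Eq. (14) by $x(k_1\otimes f_1)$. Its two sides become weighted averages of $\Psi$ over $[xs',s']$ and $[xs,s]$. The limit $x\to1$ then gives $\Psi(s')=\Psi(s)$. Under the hypothesis of either statement 2 or statement 3, $\Psi$ is therefore constant on $[s,s_1]$. Constants solve Eq. (14), so we may subtract this one.

Now put $s'=s_1$ and suppose $\Psi=0$ on $[cs,s_1]$, starting with $c=1$. The left side of Eq. (14) vanishes for $x\ge c'=\max(x_\tau,cs/s_1)$. Applying (T) to the right side gives $\Psi=0$ on $[c's,s]$. Finitely many repetitions reach $x_\tau$, which completes the proof.

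Some condition like that in statement 3 is unavoidable with only two energies. If $x_\tau s'>s$, the two probed ranges of $\sigma$ are disjoint. One can then choose $\Psi$ freely on the lower range and use Eq. (14) to define it on the upper one.

Equations (10) and (11) are linear and their kernels are flavor independent. As consequences of GS they therefore hold for every charge difference, including $K^+-K^-$, $p-\bar p$ and $h^+-h^-$.

### B. Arbitrary hadrons

For a general hadron, such as a $\pi^0$, quarks and gluons both contribute and mix under evolution. We assume no relation between $\phi_F$ and $\phi_A$. There is still an equation free of nonperturbative functions. Define

$$
T=\tfrac12(P+P_{gg}),\qquad
B=\tfrac14(P-P_{gg})\otimes(P-P_{gg})+2n_fP_{qg}\otimes P_{gq},
$$

$$
\partial_t=\frac1{2\nu a}\frac{\partial}{\partial\ln s},\qquad
\mathcal L=\partial_t-I_T-J_T .
$$

*If both amplitudes scale, every hadron spectrum satisfies*

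$$
(\partial_t-I_P-J_P)\Big[\big(\mathcal L^2-I_B-J_B\big)^2-4I_BJ_B\Big]S=0. \tag{15}
$$

To prove this, let $\bar f$ and $\bar D$ be the averages over the $2n_f$ quarks and antiquarks, and let $\delta f_q$ and $\delta D_q$ be the deviations from them. The cross terms cancel in the flavor sum, so

$$
S=\sum_qJ_{\delta D_q}[x\,\delta f_q\Psi_F]+2n_fJ_{\bar D}[x\bar f\,\Psi_F]+J_{D_g}[xf_g\Psi_A].
$$

The first term is nonsinglet and is annihilated by $\partial_t-I_P-J_P$. The pairs $(\bar f,f_g)$ and $(\bar D,D_g)$ evolve with the matrices

$$
\begin{pmatrix}P&P_{qg}\\2n_fP_{gq}&P_{gg}\end{pmatrix},\qquad
\begin{pmatrix}P&P_{gq}\\2n_fP_{qg}&P_{gg}\end{pmatrix}.
$$

Each is $T$ times the identity plus a traceless matrix whose square is $B$ times the identity.

For any function $\Psi(\tau)$, form the four spectra $U_{ij}=J_{D_j}[xf_i\Psi]$ from these two pairs. By Eq. (5) they obey $\mathcal LU=(X+Z)U$, where $X$ acts on the index $i$ and $Z$ on $j$. These operators commute with each other and with $\mathcal L$, and satisfy $X^2=I_B$ and $Z^2=J_B$. Hence

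$$
(\mathcal L^2-I_B-J_B)U=2XZU .
$$

Applying this operator twice gives $4I_BJ_BU$. The square bracket in Eq. (15) thus annihilates the other two terms of $S$. The two factors in Eq. (15) commute, which proves the equation.

We claim Eq. (15) only as a necessary condition, and its high order makes it hard to test. If the parton distributions and fragmentation functions are taken as known, as in Ref. [4], two energies suffice. Define

$$
V=I_fJ_D,\qquad Q=\sum_qI_{f_q}J_{D_{h/q}},\qquad G=I_{f_g}J_{D_{h/g}},
$$

with $f$ and $D$ from Eq. (9). *If both amplitudes scale, then*

$$
V\,(G\,S_{s'}-G'S_s)=(GQ'-G'Q)\,S^-_s . \tag{16}
$$

*Conversely, let $f_g,f'_g>0$, and let $D_{h/g}$ and $D'_{h/g}$ satisfy the condition in (T). Then statements 2 and 3 hold for the pair $(\Psi_F,\Psi_A)$, with Eqs. (11) and (16) together in place of Eq. (11).*

For the first claim, put $\varphi_i=\delta(1-x)\Psi_i(\tau)$, so that $I_k\varphi_i=xk(x)\Psi_i$. Then

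$$
S^-_s=V\varphi_F,\qquad S_s=Q\varphi_F+G\varphi_A,\qquad S_{s'}=Q'\varphi_F+G'\varphi_A .
$$

All the operators commute, and substitution gives Eq. (16).

For the converse, Eq. (11) already implies that $\Psi_F$ scales. The quark terms then cancel in Eq. (16), leaving

$$
VJ_{D_{h/g}}J_{D'_{h/g}}\Big\{I_{f_g}\big[xf'_g\Psi_A(xs')\big]-I_{f'_g}\big[xf_g\Psi_A(xs)\big]\Big\}=0 .
$$

By (T) the braces vanish. This is Eq. (14) with $k_1=f_2=f_g$ and $k_2=f_1=f'_g$. The argument following Eq. (14) then shows that $\Psi_A$ scales.

### C. Higher-order corrections

LO fits need large $K$-factors [4,8], so the fate of Eq. (10) at higher orders matters. Chirilli, Xiao and Yuan [6] showed that through one loop the spectrum factorizes as

$$
S=\sum_{ij}\int dx_1\,dz\,f_i(x_1,\mu)\,D_{h/j}(z,\mu)\,
C_{ij}\Big(\xi=\frac{x}{x_1z},\;q=\frac pz,\;\hat s=x_1s,\;\mu,\;a\Big). \tag{17}
$$

The coefficient $C=C^{(0)}+aC^{(1)}$ is an integral of Wilson-line correlators against kernels whose only scales are $q$, $\mu$ and the transverse separations.

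We specify the setting as follows.

- The target is charge-conjugation even, so $S^-$ involves only valence distributions.
- GS means that the correlators depend on the separations $r_k$ only through $r_kQ_s(x_2)$. At large $N_c$ this follows from GS of the dipole.
- The correlators are evaluated at $x_2$ equal to $q^2/\hat s$ times a function of $\xi$.
- Each collinear logarithm carries the same $x_2$ as the LO term that it renormalizes, so that $S$ is independent of $\mu$ at order $a$.

Under $q\to c^\nu q$ and $\hat s\to c\hat s$, one has $x_2\to c^{2\nu-1}x_2$ and hence $Q_s\to c^\nu Q_s$. Since $C$ is dimensionless,

$$
C(\xi,c^\nu q,c\hat s,c^\nu\mu,a)=C(\xi,q,\hat s,\mu,a). \tag{18}
$$

At fixed $(x,\tau)$, the explicit dependence on $s$ and $\mu$ is therefore only through $\ell=\ln(\mu^2/s^{2\nu})$. We write $S^-=\mathcal C_\ell[f,D,a]$. The choice (7) keeps $\ell$ fixed, so the energy derivative acts only on $f$, $D$ and $a$.

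A change of integration variables in Eq. (17) gives

$$
\mathcal C_\ell[f,k\otimes D,a]=J_k\,\mathcal C_\ell[f,D,a],
$$

$$
\mathcal C_\ell[k\otimes f,D,a](x,\tau)=\int_x^1du\,k(u)\,\mathcal C_{\ell-2\nu\ln u}[f,D,a](x/u,\tau). \tag{19}
$$

In the second line the integrand is the spectrum at $(x/u,\,p,\,us)$, which has the same $\tau$ but a shifted $\ell$. Independence of $\mu$ at one loop gives $\partial_\ell\mathcal C=-a(I_P+J_P)\mathcal C+O(a^2)$, and therefore

$$
\mathcal C_{\ell-2\nu\ln u}=\big[1+2\nu a\ln u\,(I_P+J_P)\big]\mathcal C_\ell+O(a^2).
$$

We now insert the spacelike and timelike valence kernels $aP+a^2P_S$ and $aP+a^2P_T$ [15], together with $da/d\ln\mu^2=-\beta_0a^2/2$. Writing $S^-=S^{-(0)}+aS^{-(1)}$ for the expansion of the coefficient function, we obtain

$$
\begin{aligned}
\frac1{2\nu}\frac{\partial S^-}{\partial\ln s}={}&a\,(I_P+J_P)S^-
+a^2\Big[I_{P_S}+J_{P_T}+2\nu\,I_{\hat P\ln u}(I_P+J_P)\Big]S^-\\
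&-\frac{\beta_0}2a^2S^{-(1)}+O(a^3).
\end{aligned} \tag{20}
$$

The term with $\ln u$ arises from a shifted evolution scale, as in Ref. [16]. The expansion is at fixed $x<1$, and threshold logarithms are not resummed.

Equation (20) has three consequences.

First, **the one-loop correction leaves Eq. (10) unchanged at order $\alpha_s$.** The cross section changes at relative order $\alpha_s$, but Eq. (11) changes only at order $\alpha_s^2\ln(s'/s)$. The same is true of Eq. (16), because $G'-G$, $Q'-Q$ and $S^{(1)}_{s'}-S^{(1)}_s$ are all of order $a$. The two spectra are compared at equal $x$, and so at the same distance from threshold.

Second, the only term at order $a^2$ that needs nonperturbative input is $\beta_0$ times the one-loop correction. If Eqs. (17) and (18) persist at two loops, which we have not proved, the two-loop coefficient function first enters Eq. (20) at order $a^3$.

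Third, the choice $\mu=p$ used in Refs. [3,4] adds $a\ln(p^2/\mu^2)(I_P+J_P)S^-$ to the LO spectrum. The ratio $p/\mu$ is independent of $s$ at fixed $(x,\tau)$, so this also affects Eq. (10) only at order $a^2$.

## III. LHC predictions

### A. Hadron production

In terms of $x$ and $p$, Eq. (11) reads

$$
\boxed{\;S^-(x,\kappa p;s')=\int_{uz>x}du\,dz\,E(u)E(z)\,
S^-\Big(\frac{x}{uz},\frac{p}{u^\nu z};s\Big),\qquad \kappa=(s'/s)^\nu .\;} \tag{21}
$$

The rapidity on the left exceeds that of the point $(x,p;s)$ by $\delta y=\ln\sqrt{s'/s}\,/(1+\lambda)$. The only parameters are $\lambda$ and $\alpha_s$. In particular, the BUW amplitude obeys Eq. (21) for all values of its shape parameters, as does every other scaling amplitude with the same $\lambda$. For $\lambda=0.3$ the correspondence is:

| $\sqrt s\to\sqrt{s'}$ (TeV) | $\kappa$ | $\delta y$ |
|---|---|---|
| $0.2\to5.02$ | 2.10 | 2.48 |
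| $0.2\to8.16$ | 2.35 | 2.85 |
| $5.02\to8.16$ | 1.12 | 0.37 |
| $5.02\to13$ | 1.25 | 0.73 |

Rapidities refer to the nucleon–nucleon center-of-mass frame. A comparison of $p$-Au with $p$-Pb neglects the small difference between the two nuclei.

A failure of Eq. (21) also measures the violation. Let $R$ be its left side divided by its right side, and assume Eq. (9) with $D\ge0$ and $\phi_F>0$. Inserting $xf'=I_EF$ into the numerator gives

$$
R=\left\langle\frac{\Psi_F(x_1s',\tau_1)}{\Psi_F(x_1s/u,\tau_1)}\right\rangle,\qquad x_1=x/z,\quad \tau_1=\tau z^{\nu-1}. \tag{22}
$$

The average is over $u$ and $z$, with the nonnegative weight $D'(z)E(u)F(x_1/u)\Psi_F(x_1s/u,\tau_1)$.

Each ratio in Eq. (22) compares the amplitude at two points with equal $w$. Their separation in $Y=\ln(1/x_2)$ is $\ln(us'/s)/(1+\lambda)$. For $x\ge s/s'$ this lies between $0$ and $2\delta y$. Therefore

$$
\max\left|\frac{\partial\ln\phi_F}{\partial Y}\right|_{w}\;\ge\;\frac{|\ln R|}{2\,\delta y}, \tag{23}
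$$

where the maximum is over the segments joining the compared points. Moreover, $R\ge1$ if $\phi_F$ grows with $Y$ along all of them. Thus at LO a measured $R\ne1$ gives a model-independent lower bound on the violation of Eq. (2).

The integral in Eq. (21) extends beyond any detector acceptance. Since $E(u)E(z)$ is a probability density, the missing part is bounded by the largest unmeasured value of $|S^-|$ times the known weight of the unmeasured region.

We next give rough sizes for $0.2\to5.02$ TeV. These are estimates and play no role in the derivations above. In the DHJ model the large-$w$ amplitude is [3,4]

$$
\phi_F\simeq\pi\gamma\Big(\frac{16}{9w^2}\Big)^{\gamma}\frac{\Gamma(1+\gamma)}{\Gamma(1-\gamma)},\qquad
\gamma=0.628+\frac{0.372\,\ln w^2}{\lambda Y+1.2\sqrt Y+\ln w^2}.
$$

At $\ln w^2=2$, raising $Y$ from 7 to 12 lowers $\gamma$ from 0.730 to 0.704. This increases $\phi_F$ by about 10%.

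For comparison, $\alpha_s(\mu)=0.3$ and $n_f=4$ give $t\simeq0.06$. The two kernels in Eq. (21) then reduce a fifth Mellin moment by a combined factor of about 0.6. In this example DGLAP evolution is several times larger than the violation and has the opposite sign. A simple rescaling of the spectra would therefore misread the data.

The last term of Eq. (20) changes $\ln R$ by roughly $-0.26\,(1-1/K)$, where $K$ is the ratio of NLO to LO. A test at the 10% level thus requires the $a^2$ terms of Eq. (20).

### B. Jet production

For jets at LO, $D=\delta(1-z)$ and only the parton distributions evolve. The argument leading to Eq. (15) now gives

$$
\big[(\partial_t-I_T)^2-I_B\big]S_{\rm jet}=0. \tag{24}
$$

Jets also allow a LO test at a single beam energy. It applies to any given decreasing function $Q_s(x_2)$, to the scale $\mu=p$, and to unknown rapidity-dependent $K$-factors.

Choose three rapidities $y_k$, and let $p_k(w)$ solve $p=wQ_s(pe^{-y_k}/\sqrt s)$. At these points denote the jet spectra by $S_k(w)$, and put

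$$
\mathsf q_k(w)=x\sum_qf_q,\qquad \mathsf g_k(w)=xf_g .
$$

GS requires

$$
S_k(w)/K_k=\mathsf q_k(w)\,\phi_F(w)+\mathsf g_k(w)\,\phi_A(w),\qquad k=1,2,3. \tag{25}
$$

Let $\mathbf n=\boldsymbol{\mathsf q}\times\boldsymbol{\mathsf g}$. Where $\mathbf n\ne0$, Eq. (25) has a real solution if and only if $\sum_kn_kS_k/K_k=0$. The $K_k$ do not depend on $w$, so for any three values $w_j$

$$
\det\big[\,n_k(w_j)\,S_k(w_j)\,\big]_{j,k=1}^3=0. \tag{26}
$$

This identity holds for any proportion of quarks and gluons. It is therefore free of the 10% contamination found in Ref. [4], and no region dominated by one parton species is needed. With only two rapidities, Eq. (25) is generically solvable and gives no identity. Unlike Eq. (21), Eq. (26) is not protected against corrections of order $\alpha_s$.

## IV. Conclusions

Geometric scaling can be tested on hadron spectra without modeling the dipole amplitude. At leading order, scaling of the quark dipole is equivalent to Eq. (10) for the $\pi^+-\pi^-$ spectrum. Its solution, Eq. (21), gives one LHC prediction for all scaling amplitudes with a given $\lambda$, and deviations from it bound the violation from below. The one-loop correction cancels in this comparison, and Eq. (20) supplies the next order.

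Quark–gluon mixing can be treated exactly. Equations (15) and (24) are necessary conditions for arbitrary hadrons and for jets that need no nonperturbative functions. With known parton distributions and fragmentation functions, Eq. (16) extends the equivalence to the gluon dipole.

The hadron relations assume the factorization (1) or (17) and a power-like $Q_s$. A deviation may therefore also signal that $\lambda$ varies with $x_2$, a possibility that the jet identity (26) allows for. We have not determined whether existing data satisfy the relations. That requires charge-separated forward spectra in the same collision system, at two energies and over matching ranges of Feynman $x$.
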